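# A short proof of the error bound for nonlinear functional additive regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Fan, James and Radchenko (2015), which bounds the estimation error of nonlinear Functional Additive Regression (FAR). One Taylor expansion shows that the error in each component lies close to one of a small number of linear spaces. A union bound over these spaces then controls the noise, for signal and noise predictors alike. The argument recovers the original rate with no extra logarithmic factor. It also holds in finite samples and does not need the original assumption of local identifiability of the index.

## 1. Introduction

A flexible way to relate a scalar response to many functional predictors is the additive index model

$$
Y_i=\sum_{j=1}^p g_{0j}\Big(\int_0^1\beta_j(t)X_{ij}(t)\,dt\Big)+\varepsilon_i,\qquad i=1,\dots,n, \tag{1}
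$$

in which both the links $g_{0j}$ and the index functions $\beta_j$ are unknown. Functional index models were studied by James and Silverman [8] and by Chen, Hall and Müller [3], among others. Fan, James and Radchenko [7] introduced FAR, a penalized least squares method for fitting (1) when $p$ is large and few components are nonzero. Their central theoretical result, Theorem 3 of [7], gives its rate of convergence.

The obstacle in proving that theorem is that the spline basis for each link moves with the estimated index, so the candidate components do not form a linear space. In [7] this is handled by a stochastic inequality, Lemma 1 there, whose proof occupies part of a separate supplement. We have not seen that supplement and use no result from it or from [7]. We know of no other proof of the theorem.

Our argument simplifies matters in three ways. First, it never locates the estimated index. For each direction in a finite net we linearize at the best spline fit *in that direction*. This makes the local identifiability assumption, Condition 4(B) of [7], unnecessary. Second, one computation covers all predictors and errors of all sizes. There is no preliminary consistency step and no peeling, and the requirement $d_n\gtrsim\log\log n$ on the spline dimension disappears from the finite sample bound. Third, the tools are elementary. Apart from volume estimates and Chernoff's inequality, we quote only the classical bound for spline approximation.

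Several ingredients come from earlier work. Baraud and Birgé [1] discretize the inner function of a composite model to obtain linear spaces, at the price of a logarithmic factor. Mantzel and Romberg [9] apply Dudley's chaining method [5] to a continuum of subspaces, and Eftekhari and Wakin [6] combine chaining with tangent spaces in their study of manifold embeddings. Our Lemma 1 is a variant of standard norm comparisons for splines [11]. The choice of approximating functions and the final compatibility argument follow [7], which builds on [2, 10]. The step we contribute is Lemma 2.

Section 2 defines the estimator, and Section 3 states the error bound and derives the nonlinear results of [7] from it. Section 4 discusses the scope of the design condition, including a conflict between two of the original assumptions. The conditions and the complete proof are in the Appendix.

## 2. Functional additive regression

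We treat the predictors as fixed and identify each function of them with its vector of $n$ values. Write $(v,w)_n=n^{-1}\sum_i v_iw_i$ and $\|v\|_n^2=(v,v)_n$, and let $\|\cdot\|$ and $\|\cdot\|_\infty$ be the Euclidean and maximum norms. Functions and products of vectors are evaluated coordinatewise. We suppress the dependence of $p,q,d,s$ and $\lambda$ on $n$.

### 2.1. Functional index models

Let $\theta_{ij1},\theta_{ij2},\dots$ be the coefficients of $X_{ij}$ in an orthonormal basis, and put $\theta_{ij}=(\theta_{ij1},\dots,\theta_{ijq})^T$. For each $j$, fix a nonempty set $E_j$ of unit vectors in $\mathbb R^q$, the admissible directions. For $\eta\in E_j$, let $R_\eta$ be the length of the range of the index values $\eta^T\theta_{ij}$, and rescale these values to a vector $u_\eta\in[0,1]^n$:

$$
u_{\eta,i}=\big(\eta^T\theta_{ij}-\min_{i'}\eta^T\theta_{i'j}\big)/R_\eta .
$$

Let $\mathcal S$ be the space of twice continuously differentiable cubic splines on $[0,1]$ with $d-3$ equal knot intervals. It has dimension $d\ge4$. The candidates for the $j$th component are

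$$
\mathcal F_j=\Big\{g(u_\eta):\ g\in\mathcal S,\ \eta\in E_j,\ \sum_i g(u_{\eta,i})=0\Big\}.
$$

### 2.2. FAR criterion

The estimator $(\hat f_1,\dots,\hat f_p)$ is any minimizer of

$$
\frac12\Big\|Y-\sum_{j=1}^pf_j\Big\|_n^2+\lambda\sum_{j=1}^p\|f_j\|_n,\qquad f_j\in\mathcal F_j. \tag{2}
$$

Centering $Y$ changes (2) only by a constant. When every $E_j$ is the whole unit sphere, this is the estimator of [7, Section 3.2].

## 3. Theory

Let $f_{0j}$ be the $j$th true component in (1), which we take to be centered, as in [7]. Put

$$
\mathfrak M_0=\{j:f_{0j}\ne0\},\qquad s=|\mathfrak M_0|,\qquad r=\sqrt{q/n}+\sqrt{(\log p)/n}.
$$

We assume throughout that $d/q$ is bounded. A constant is called *universal* if it depends only on this bound and on the constants in Conditions 1 and 2 of Appendix A.1. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide universal constants.

**Theorem 1.** *Suppose that Conditions 1 and 2 hold. There is a universal constant $c$ such that, with probability at least $1-2e^{-q}/p$, for every $\lambda\ge cr$ and every minimizer of (2),*

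$$
\sum_{j=1}^p\|\hat f_j-f_{0j}\|_n\ \lesssim\ s\lambda+\frac{s^2d^{-4}}{\lambda}. \tag{3}
$$

The main theorem of [7] is a special case.

**Corollary 1** (Theorem 3 of [7]). *Let each $E_j$ be the unit sphere, let Conditions 3 and 4(A) of [7] hold, and let $q\gtrsim d\gtrsim\log\log n$. There is a universal constant $c$ such that, for $\lambda\ge cr$ and with probability tending to one,*

$$
\sum_{j=1}^p\|\hat f_j-f_{0j}\|_n=O\big(s\lambda+sd^{-2}+s^2n^{1/2}d^{-4}q^{-1/2}\big).
$$

*Proof.* Appendix A.1 shows that these assumptions imply Conditions 1 and 2 for large $n$. Apply (3), noting that $q\to\infty$ and $1/\lambda\lesssim\sqrt{n/q}$. ∎

The remaining nonlinear results of [7], namely its Corollary 3, Theorem 4 and Corollary 4, are contained in the next statement.

**Corollary 2.** *Suppose that Conditions 1 and 2 hold and $q\asymp d\asymp(sn)^{1/5}$. There are universal constants $c,K$ such that, for $\lambda\ge c\big(s^{1/10}n^{-2/5}+\sqrt{(\log p)/n}\big)$ and with probability tending to one:*

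1. $\sum_j\|\hat f_j-f_{0j}\|_n\le Ks\lambda$.
2. *For any $\tau>0$, the thresholded estimator $\hat f_j\,I\{\|\hat f_j\|_n>\tau\lambda\}$ has at most $s(1+K/\tau)$ nonzero components, and its total error is at most $(K+\tau)s\lambda$.*
3. *It selects exactly $\mathfrak M_0$ if $\tau\ge Ks$ and $\min_{j\in\mathfrak M_0}\|f_{0j}\|_n>2\tau\lambda$.*

*Proof.* Here $sd^{-4}\lesssim\lambda^2$, so (3) gives part 1. Each falsely selected component contributes more than $\tau\lambda$ to the sum in part 1. Thresholding adds at most $\tau\lambda$ to the error of a signal component, and nothing to that of any other. This gives part 2. In part 3, every individual error is at most $\tau\lambda$, so the threshold separates the two groups. ∎

## 4. Discussion

We introduced the sets $E_j$ because two assumptions of [7] conflict as $q$ grows. If $\eta$ is the $q$th coordinate vector, the Sobolev condition gives $R_\eta\lesssim q^{-2}$. An upper bound on the index densities, on the other hand, keeps $R_\eta$ away from zero. Hence Conditions 3(A) and 3(E) of [7], imposed uniformly over the whole sphere, can both hold only for bounded $q$. Our proof makes no use of this conflict.

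On smaller sets of directions our conditions do allow $q$, $d$ and $p$ to grow. For example, let $E_j=\{\eta:\|\eta\|=1,\ \eta_1\ge1/2\}$, and let each signal $\beta_j$ have first coefficient at least $1/2$. Let each predictor take, equally often, $M$ levels with coefficient sequences

$$
\big(t,\ t(1-t)z_2,\ t(1-t)z_3,\ \dots\big).
$$

Here $t$ runs over $\{0,1/N,\dots,1\}$, and $z$ runs over any finite set of sequences with $\sum_{l\ge2}l^4z_l^2\le1$. For fixed $z$, the index increases in $t$ from $0$ to $\eta_1$ with slope between $1/4$ and $5/4$. So Conditions 1(A) and 1(E) hold once $N\ge21d$.

If all pairs of levels occur equally often for any two predictors, the classes $\mathcal F_j$ are mutually orthogonal, and Condition 2 holds with $\phi=1$. When $M$ is a prime power, an orthogonal array achieves this with $n=M^2$ and $p=M$. Taking $N+1=\sqrt M$ permits $q\asymp d\asymp n^{1/5}$.

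Finally, a minimizer over the whole sphere whose fitted directions lie in the sets $E_j$ also minimizes (2) over those sets. Theorem 1 applies to it as well.

## Appendix A: Technical conditions and proof of Theorem 1

### A.1. Conditions

Divide each knot interval of $\mathcal S$ into seven equal *cells*. Cells and knot intervals are taken half-open, except that the last one includes the point $1$. The positive constants $C,\sigma,\kappa,\phi$ below do not depend on $n$.

**Condition 1.**

(A) $\sum_{l\ge1}l^4\theta_{ijl}^2\le C^2$ for all $i$ and $j$.

(B) For $j\in\mathfrak M_0$, we have $\int\beta_j^2=1$, and the vector $\eta_j^*$ of the first $q$ coefficients of $\beta_j$ is a scalar multiple of an element of $E_j$.

(C) The errors are independent, and $\mathbb E e^{t\varepsilon_i}\le e^{\sigma^2t^2/2}$ for all real $t$.

(D) For $j\in\mathfrak M_0$, the link $g_{0j}$ is twice continuously differentiable, and $|g_{0j}|,|g_{0j}'|,|g_{0j}''|\le C$.

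(E) For all $j$ and $\eta\in E_j$, we have $R_\eta\ge\kappa$, and each cell contains between $\kappa n/d$ and $n/(\kappa d)$ coordinates of $u_\eta$.

**Condition 2.** If each $h_j$ is a difference of two elements of $\mathcal F_j$, and $\sum_{j\notin\mathfrak M_0}\|h_j\|_n\le3\sum_{j\in\mathfrak M_0}\|h_j\|_n$, then

$$
\phi^2\sum_{j\in\mathfrak M_0}\|h_j\|_n^2\le\Big\|\sum_{j=1}^p h_j\Big\|_n^2 .
$$

When each $E_j$ is the sphere, Conditions 1(A)–(D) and 2 are Conditions 3(A)–(D) and 4(A) of [7].

Condition 3(E) of [7] says that the empirical distribution function of the index values is uniformly within $\omega_n=o(1/d)$ of that of a law whose density is bounded above and away from zero. As usual in spline regression [11], we understand the density to be positive on an interval containing the design points. We also understand its bounds to be common to all $\eta$, since $\eta$ ranges over a sphere that changes with $n$.

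This implies our Condition 1(E) for large $n$. Indeed, the two masses of any interval differ by at most $2\omega_n$. The range of the index values has empirical mass one, so $R_\eta\gtrsim1$, while $R_\eta\le2C$ by (A). Each cell therefore has length of order $1/d$ on the original scale, and hence empirical mass of order $1/d$.

### A.2. Preliminaries

We first record that differentiating a spline costs a factor $d$, even if the design points are moved slightly.

**Lemma 1.** *Let $u=u_\eta$ with $\eta\in E_j$, and let $x\in[0,1]^n$ satisfy $\|x-u\|_\infty\le1/d$. Then, for $g\in\mathcal S$ and $\nu=1,2$,*

$$
\|g^{(\nu)}(x)\|_n\lesssim d^\nu\|g(u)\|_n .
$$

*Proof.* Fix a knot interval $I$. In each of its first, third, fifth and seventh cells, pick a coordinate of $u$ at which $|g|$ is smallest. By Condition 1(E), $g^2$ is at most $\frac d{\kappa n}\sum_{u_i\in I}g(u_i)^2$ at each of these four points. The points are at least $|I|/7$ apart and $g$ is a cubic on $I$, so Lagrange's interpolation formula gives

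$$
\sup_I|g^{(\nu)}|^2\lesssim d^{2\nu}\,\frac dn\sum_{u_i\in I}g(u_i)^2 .
$$

If $x_i\in I$, then $u_i$ lies in $I$ or in an adjacent knot interval. This happens for at most a fraction $21/(\kappa d)$ of the indices $i$. Multiply the display by this fraction and sum over $I$. ∎

The next lemma is the key step. It replaces the curved set $\mathcal F_j-a$ by finitely many linear spaces, with an error proportional to the distance from $a$, up to a small additive term.

**Lemma 2.** *There is a universal constant $K\ge1$ with the following property. For each $j$, each $a\in\mathbb R^n$ and each integer $k\ge0$, there is a family $\mathcal V_k$ of at most $e^{Kq(k+1)}$ linear subspaces of $\mathbb R^n$, each of dimension at most $Kq$, such that for every $f\in\mathcal F_j$ some $v\in\bigcup_{V\in\mathcal V_k}V$ satisfies*

$$
\|f-a-v\|_n\le K2^{-k}\big(\|f-a\|_n+q^{-2}\|a\|_n\big). \tag{4}
$$

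*Proof.* Put $\delta=2^{-k}/(qd)$.

*A net for the indices.* Let $D=\operatorname{diag}(1,2^{-2},\dots,q^{-2})$. By Condition 1(A) and the Cauchy–Schwarz inequality, replacing $\eta$ by $\tilde\eta$ moves each index value by at most $C\|D(\eta-\tilde\eta)\|$. The same is then true of their minimum and maximum. Since $R_\eta\ge\kappa$,

$$
\|u_\eta-u_{\tilde\eta}\|_\infty\le(4C/\kappa)\,\|D(\eta-\tilde\eta)\|\qquad(\eta,\tilde\eta\in E_j).
$$

Because $d\lesssim q$, there is a universal $c_0\le1$ such that $t=c_02^{-k}q^{-2}$ satisfies $4Ct/\kappa\le\delta$. Take a maximal $t$-separated subset of $DE_j$. The corresponding vectors $u_\eta$ form a set $\mathcal N$ that is a $\delta$-net of $\{u_\eta:\eta\in E_j\}$ in the maximum norm.

Let $\mathbb B$ be the Euclidean unit ball of $\mathbb R^q$. The open balls of radius $t/2$ about the separated points are disjoint. They lie in $2D\mathbb B$, because $t\mathbb B\subset D\mathbb B$. Comparing volumes and using $q!\ge(q/e)^q$, we obtain

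$$
|\mathcal N|\le\frac{(4/t)^q}{(q!)^2}\le\big(4e^22^k/c_0\big)^q .
$$

*One subspace for each net point.* Let $L\subset\mathbb R^n$ be spanned by the constant vector and the $q$ vectors $(\theta_{ijl})_{i\le n}$, $l\le q$. It contains every $u_\eta$. For $w\in\mathcal N$, choose $\gamma\in\mathcal S$ so that $\gamma(w)$ is the orthogonal projection of $a$ onto $\{g(w):g\in\mathcal S\}$, and set

$$
V_w=\{g(w)+\gamma'(w)z+\alpha a:\ g\in\mathcal S,\ z\in L,\ \alpha\in\mathbb R\}.
$$

This space has dimension at most $d+q+2$. We take $\mathcal V_k=\{V_w:w\in\mathcal N\}$.

*Approximation.* Given $f=g(u)\in\mathcal F_j$, choose $w\in\mathcal N$ with $\|u-w\|_\infty\le\delta\le1/d$. Taylor's theorem, applied in each coordinate, and Lemma 1 give

$$
\|f-g(w)\|_n\lesssim d\delta\,\|f\|_n,\qquad
\|f-g(w)-g'(w)(u-w)\|_n\lesssim(d\delta)^2\|f\|_n .
$$

The vector $(g-\gamma)(w)$ is an orthogonal projection of $g(w)-a$. Another application of Lemma 1, this time at $w$, yields

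$$
\|g'(w)-\gamma'(w)\|_n\lesssim d\,\|g(w)-a\|_n\lesssim d\big(\|f-a\|_n+d\delta\,\|f\|_n\big).
$$

Hence $v=g(w)+\gamma'(w)(u-w)-a$, which belongs to $V_w$, satisfies

$$
\|f-a-v\|_n\lesssim d\delta\,\|f-a\|_n+(d\delta)^2\|f\|_n .
$$

Since $d\delta=2^{-k}/q$ and $\|f\|_n\le\|f-a\|_n+\|a\|_n$, this proves (4). ∎

The noise now has to be controlled only on linear spaces.

**Lemma 3.** *Let $a_1,\dots,a_p\in\mathbb R^n$ be nonrandom. There is a universal constant $K_1$ such that, with probability at least $1-2e^{-q}/p$, for all $j$ and all $f\in\mathcal F_j$,*

$$
(\varepsilon,f-a_j)_n\le K_1r\big(\|f-a_j\|_n+q^{-2}\|a_j\|_n\big).
$$

*Proof.* Let $\mathcal V_{j,k}$ be the families given by Lemma 2 for $a=a_j$, and let $\mathcal V_{j,-1}$ consist of the zero space. Put $m=Kq+\log p$. For each $k\ge0$, there are at most $e^{2m(k+1)}$ spaces of the form $V+\tilde V$ with $V\in\mathcal V_{j,k}$, $\tilde V\in\mathcal V_{j,k-1}$ and $j\le p$. Each has dimension at most $2m$.

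The $\|\cdot\|_n$-unit sphere of such a space has a $1/2$-net of at most $5^{2m}\le e^{4m}$ points. The supremum of $(\varepsilon,v)_n$ over the sphere is at most twice its maximum over the net. By Condition 1(C) and Chernoff's inequality, this supremum exceeds $x>0$ with probability at most $\exp\{4m-nx^2/(8\sigma^2)\}$.

Take $x_k=\sigma\sqrt{56m(k+1)/n}$. Outside an event of probability at most

$$
\sum_{k\ge0}e^{2m(k+1)+4m-7m(k+1)}\le\sum_{k\ge0}e^{-m(k+1)}\le2e^{-q}/p,
$$

we have $(\varepsilon,v)_n\le x_k\|v\|_n$ on every space of level $k$, for every $k$.

Given $f\in\mathcal F_j$, put $\rho=K(\|f-a_j\|_n+q^{-2}\|a_j\|_n)$. Let $v_k$ be the vector in (4), and let $v_{-1}=0$. Then $v_k\to f-a_j$ and $\|v_k-v_{k-1}\|_n\le3\cdot2^{-k}\rho$. Therefore

$$
(\varepsilon,f-a_j)_n=\sum_{k\ge0}(\varepsilon,v_k-v_{k-1})_n\le3\rho\sum_{k\ge0}2^{-k}x_k\lesssim r\rho. \qquad∎
$$

### A.3. Main body of the proof

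We begin by finding $f_j^*\in\mathcal F_j$ close to $f_{0j}$. For $j\notin\mathfrak M_0$, take $f_j^*=0$. For $j\in\mathfrak M_0$, Conditions 1(A), (B) and the Cauchy–Schwarz inequality give

$$
\Big|\int\beta_jX_{ij}-\theta_{ij}^T\eta_j^*\Big|\le Cq^{-2}.
$$

Write $\eta_j^*=\alpha\eta$ with $\eta\in E_j$ and $|\alpha|\le1$. Then $g_{0j}(\theta_{ij}^T\eta_j^*)=G(u_{\eta,i})$, where $G$ is $g_{0j}$ composed with an affine map whose slope is at most $2C$ in absolute value.

For every $G\in C^2[0,1]$ there is $g\in\mathcal S$ with $\sup|G-g|\le K_0d^{-2}\sup|G''|$, where $K_0$ is an absolute constant [4, Chapter XII]. Let $f_j^*$ be the centered version of $g(u_\eta)$. Centering is an orthogonal projection that fixes $f_{0j}$, so Condition 1(D) and $d\lesssim q$ give

$$
\|f_j^*-f_{0j}\|_n\lesssim d^{-2},\qquad\|f_j^*\|_n\lesssim1\qquad(j\in\mathfrak M_0). \tag{5}
$$

Set $c=4K_1$, let $\lambda\ge cr$, and work on the event of Lemma 3 with $a_j=f_j^*$. Write

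$$
h_j=\hat f_j-f_j^*,\qquad h=\sum_jh_j,\qquad b=\sum_j(f_{0j}-f_j^*),
$$

and let $A=\sum_{j\in\mathfrak M_0}\|h_j\|_n$ and $B=\sum_{j\notin\mathfrak M_0}\|h_j\|_n$. Comparing the values of (2) at $\hat f$ and at $f^*$ gives

$$
\tfrac12\|h\|_n^2\le(b,h)_n+(\varepsilon,h)_n+\lambda(A-B).
$$

Now $(b,h)_n\le\|b\|_n^2+\frac14\|h\|_n^2$, and by Lemma 3,

$$
(\varepsilon,h)_n\le\frac\lambda4\Big(A+B+q^{-2}\sum_j\|f_j^*\|_n\Big).
$$

It follows that

$$
\|h\|_n^2+3\lambda B\le5\lambda A+4\Delta,\qquad
\Delta=\|b\|_n^2+\frac\lambda{4q^2}\sum_j\|f_j^*\|_n . \tag{6}
$$

By (5), $\Delta\lesssim s^2d^{-4}+\lambda sd^{-2}$.

*Case* (i): $\lambda A\le\Delta$. Then (6) gives $\lambda B\le3\Delta$, so $A+B\le4\Delta/\lambda$.

*Case* (ii): $\lambda A>\Delta$. Then (6) gives $\|h\|_n^2+3\lambda B\le9\lambda A$. In particular $B\le3A$, so Condition 2 and the Cauchy–Schwarz inequality yield $\phi^2A^2\le s\|h\|_n^2\le9s\lambda A$. Hence $A+B\le36s\lambda/\phi^2$.

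In either case, adding the approximation errors in (5) gives

$$
\sum_{j=1}^p\|\hat f_j-f_{0j}\|_n\lesssim s\lambda+sd^{-2}+s^2d^{-4}/\lambda .
$$

The middle term is absorbed by the other two, because $2d^{-2}\le\lambda+d^{-4}/\lambda$. This proves (3). ∎
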